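\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Lifting the indistinguishability limit of cascaded decays\\
in quantum dots with an electric-field pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The biexciton-exciton cascade in a quantum dot delivers polarization-entangled
photons on demand, but their indistinguishability is limited to $1/(1+r)$, where
$r$ is the ratio of the two lifetimes. Static electric fields and cavities reduce
$r$ and leave this limit in place. Here we show theoretically that it can be
removed. The dot is biased to zero biexciton binding energy, and one short voltage
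pulse shifts the biexciton phase by $\pi$ during the decay. For $r=1/2$, a switch,
a delay ring and a beam splitter then turn every cascade into a Bell pair in which
both photons have unit Hong-Ou-Mandel visibility. No Purcell enhancement,
filtering or post-selection is used. For every $0<r\le 3/4$, a temporal-mode
selector gives a Bell pair of unit visibility with probability above $0.99$. We
also prove that a spectrally resolved cascade cannot exceed the limit set by its
smallest lifetime ratio, whatever the time dependence of the field and the linear
optics behind the dot. The results hold for a radiatively limited emitter, the
setting in which the limit was derived.
\end{abstract}

Entanglement swapping, and with it a large class of quantum networks, needs photon
pairs that are entangled and that also interfere with photons from other pairs.
The biexciton (XX) - exciton (X) cascade of a semiconductor quantum dot (QD) meets
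the first requirement very well~\cite{Benson2000,Huber2018}. However, the XX photon
always precedes the X photon. This ordering correlates the two in time and
restricts the Hong-Ou-Mandel (HOM) visibility of either one
to~\cite{Huang1993,Simon2005,Scholl2020}
\begin{equation}
  \V=\frac{1}{1+r},\qquad r=\frac{\tau_{XX}}{\tau_X},
  \label{eq:limit}
\end{equation}
with the radiative lifetimes $\tau_{XX}$ and $\tau_X$.

Undeutsch et al.~\cite{Undeutsch2025} used a static electric field to lower $r$
from 0.64 to 0.26. This raised the limit to 0.794, and they measured 0.769(13) for
the XX photon and 0.420(19) for the X photon. Selective Purcell enhancement has
since given $r=0.08$, with visibilities of 0.94(2) and
0.82(6)~\cite{Baltisberger2025}. Values of 0.98--0.99 are projected for this
approach in the absence of dephasing~\cite{Baltisberger2025,Heinisch2026}, but
unity would require $r\to0$. Other methods give up part of the pair. Stimulating
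the XX decay fixes the polarization~\cite{Sbresny2022}. Synchronizing the X photon
requires the detection of the XX photon~\cite{Joos2026}. Interference-based
schemes rely on post-selection~\cite{Liu2022,Marczak2026}.

In this work, we show that an electric field can remove the limit for both
photons at an ordinary lifetime ratio, while the pair stays entangled and no
photon is discarded. We use the crossing of the XX and X lines seen in
Ref.~\cite{Undeutsch2025} and separate the photons by temporal mode instead of by
color. The scheme draws on several earlier ideas. A vanishing binding energy was
proposed for entanglement by time reordering~\cite{Avron2008}, the biexcitonic
shift for conditional gates~\cite{Biolatti2000}, and fast Stark tuning for
controlling the emission into a cavity~\cite{Bauch2021}. Wein et
al.~\cite{Wein2022} created photon-number entanglement by acting on a two-level
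emitter at its half-life. Ralph et al.~\cite{Ralph2015} and Lund et
al.~\cite{Lund2023} sorted and split photons into orthogonal temporal modes by
nonlinear scattering. Our results are analytical, and all measured values quoted
below are taken from the literature.

We consider a QD without fine-structure splitting or dephasing, prepared in
$\ket{XX}$ at $t=0$. Its emission passes through linear optics to two ports, A
and B. We denote by $\eta$ the probability of having one photon in each port. In
all cases below, the state of such a pair is the Bell state
$(\ket{+-}+\ket{-+})/\sqrt2$ of the circular polarizations, multiplied by a
temporal wave function. The HOM visibility $\V$ is the purity of the temporal
state of one photon of the pair, and it is the same for both photons. Collection
and component losses are not included in $\eta$.

We first determine how far the usual separation by color can be taken. Let the
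field vary arbitrarily during the decay, changing both energies and both
lifetimes while the lines stay resolved. Let the photons then pass through any
filters, modulators, time lenses or frequency converters. We find (see
supplementary, Sec.~\ref{sec:resolved})
\begin{equation}
  \eta^2\,\V\le\frac{1}{1+r_{\min}},
  \label{eq:nogo}
\end{equation}
where $r_{\min}$ is the smallest lifetime ratio that the field produces. Fast
lifetime tuning is therefore no better than the best static bias, and any further
gain in visibility costs efficiency. We use $\eta^2\V$ to compare schemes.

The situation changes at the line crossing, where the binding energy $E_B$
vanishes. The color of a photon no longer reveals whether it came first. Up to
single-photon phases, the amplitude for a $\sigma^+$ photon at time $t$ and a
$\sigma^-$ photon at time $t'$ is (Sec.~\ref{sec:model})
\begin{equation}
  K(t,t')=\frac{1}{\sqrt{2\tau_{XX}\tau_X}}
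  \exp\left[-\frac{t_<}{2\tau_{XX}}-\frac{|t-t'|}{2\tau_X}+i\varphi(t_<)\right],
  \qquad
  \varphi(t)=\frac1\hbar\int_0^t E_B\,dt'',
  \label{eq:K}
\end{equation}
with $t_<=\min(t,t')$. For $r=1/2$ and $\varphi=0$, this is the product
$w(t)w(t')$ of two wave packets $w(t)=\tau_X^{-1/2}e^{-t/2\tau_X}$, $t>0$. The QD
then acts as two independent emitters, one for each exciton spin. The temporal
correlation has disappeared, but both photons share one temporal mode, and a
balanced beam splitter separates them only half of the time.

To separate them every time, we apply a short voltage pulse at the half-life
\begin{equation}
  T=\tau_X\ln2,\qquad\text{with area}\qquad\int E_B\,dt=\pi\hbar .
  \label{eq:pulse}
\end{equation}
We first treat the pulse as instantaneous. It reverses the sign of $K$ if both
photons are emitted after $T$. We write $w=(f_e+f_l)/\sqrt2$, where the normalized
early and late modes $f_e$ and $f_l$ are the parts of $w$ before and after $T$.
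With $fg$ standing for $f(t)g(t')$, the amplitude becomes
\begin{equation}
  K=\tfrac12\,(f_ef_e+f_ef_l+f_lf_e-f_lf_l)=\frac{uv+vu}{\sqrt2},
  \label{eq:uv}
\end{equation}
where
\begin{equation}
  u=\cos\tfrac\pi8\,f_e-\sin\tfrac\pi8\,f_l,\qquad
  v=\sin\tfrac\pi8\,f_e+\cos\tfrac\pi8\,f_l .
  \label{eq:modes}
\end{equation}
The modes $u$ and $v$ are orthogonal, and each holds exactly one photon. Either
$u$ is $\sigma^+$ and $v$ is $\sigma^-$, or the reverse. Equation~\eqref{eq:uv} is
thus a polarization Bell state of two temporally pure photons.

A simple polarization-independent circuit separates the two modes
(Sec.~\ref{sec:ring}). A switch sends the light emitted before $T$ into a ring
with round-trip time $T$, and the later light into a bypass. A 50:50 coupler
releases half of the stored intensity on each round trip. Because $T$ is the
half-life, the released pieces join into an exponential identical to $f_l$. A beam
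splitter of reflectivity $\sin^2(\pi/8)\approx0.146$ combines the two paths and
sends $u$ to A and $v$ to B. This gives our first main result,
\begin{equation}
  \eta=1,\qquad \V=1\qquad\text{for } r=\tfrac12,
  \label{eq:main1}
\end{equation}
where Eq.~\eqref{eq:limit} allows only $\V=2/3$. Both photons leave in the same
transform-limited wave packet $w(t-T)$. For constant lifetimes the protocol is
unique: no other ratio and no other time dependence of $e^{i\varphi}$ gives
$\eta=\V=1$ (Sec.~\ref{sec:unique}).

In a real QD, the line crossing need not occur at $r=1/2$. For the device of
Ref.~\cite{Undeutsch2025}, the published data place it at $r\approx0.3$--$0.4$.
The same circuit can still be used, with $T=\sqrt{2\tau_{XX}\tau_X}\,\ln2$. The
fidelity of its whole output to a Bell pair of pure photons is then
\begin{equation}
  \F=\frac{32\,r}{\left(1+\sqrt{2r}\right)^4},
  \qquad\text{and}\qquad \eta^2\V\ge\F^2 .
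  \label{eq:F}
\end{equation}
The error is of second order in $r-1/2$. As Table~\ref{tab:compare} shows, the
circuit exceeds the bound of Eq.~\eqref{eq:nogo} over the range of ratios covered
in Ref.~\cite{Undeutsch2025}.

\begin{table}[htb]
\centering
\begin{tabular}{l|c|c|c|c|c}
Lifetime ratio $r$ & 0.26 & 0.30 & 0.40 & 0.50 & 0.64\\ \hline\hline
Resolved lines, upper bound, Eq.~\eqref{eq:nogo}
  & 0.794 & 0.770 & 0.715 & 0.667 & 0.610\\ \hline
Pulse and ring, lower bound, Eq.~\eqref{eq:F}
  & 0.899 & 0.937 & 0.987 & 1 & 0.984\\ \hline
Pulse and mode selector, lower bound, Eqs.~\eqref{eq:uv}, \eqref{eq:main2}
  & 0.980 & 0.980 & 0.980 & 1 & 0.980
\end{tabular}
\caption{Bounds on $\eta^2\V$. Since $\eta\le1$, the last two rows are also lower
bounds on the HOM visibility of both photons.}
\label{tab:compare}
\end{table}

The condition on $r$ almost disappears if the ring is replaced by a general
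temporal-mode selector. This linear element sends one chosen mode to A and all
orthogonal modes to B, as an ideal quantum pulse gate
does~\cite{Eckstein2011,Reddy2018}. For every $r$ there is a pulse time at which
the largest and the smallest eigenvalue of $K$ have equal magnitude. We select the
sum of the two eigenfunctions. The photon in A is then pure, and so is its partner
in B. The fourth moment of $K$ can be calculated in closed form and bounds the
probability of this event (Sec.~\ref{sec:selector}). This gives our second main
result,
\begin{equation}
  \V=1,\qquad\eta>0.99\qquad\text{for every } 0<r\le\tfrac34 .
  \label{eq:main2}
\end{equation}
In the remaining cases both photons go to B, where a second selector can remove
them. The value of $\eta^2\V$ exceeds $1/(1+r)$ on this entire interval. By
Eq.~\eqref{eq:nogo}, a resolved cascade would need $r<0.021$ to match
Eq.~\eqref{eq:main2}, even if it were given the same selectors.

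The required voltage pulse is small. The Stark parameters of
Ref.~\cite{Undeutsch2025} give a slope of $E_B$ of about 5~meV/V at the crossing,
so a 30~ps pulse needs an amplitude of roughly 15~mV (Sec.~\ref{sec:stark}).
Electrically induced exciton phase shifts of up to $3\pi$ within 100~ps have been
demonstrated~\cite{Widhalm2018}. A finite pulse duration $\delta$ enters only in
second order if the selector is matched to it. For $r=1/2$ and any monotonic phase
ramp with $\delta\le\tau_X\ln2$, we obtain (Sec.~\ref{sec:duration})
\begin{equation}
  \V=1,\qquad \eta\ge1-1.46\left(e^{\delta/\tau_X}-1\right)^2 ,
  \label{eq:duration}
\end{equation}
which is above 0.99 for $\delta=30$~ps and $\tau_X=400$~ps.

The scheme removes the intrinsic limit and does not correct extrinsic noise. Level
fluctuations and a fine-structure splitting reduce the overlap with the ideal state
by exactly the same factor as in a resolved cascade with the same lifetimes
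(Sec.~\ref{sec:noise}). The X line of Ref.~\cite{Undeutsch2025} is about five
times broader than its transform limit near the crossing, so that device would not
reach the values above without a reduction of its charge noise. Phonons and the
rise time of the optical switch are not part of our model. We have also assumed a
prepared $\ket{XX}$, as Eq.~\eqref{eq:limit} does. At $E_B=0$ and $r=1/2$, a short
linearly polarized $\pi$ pulse prepares this state by inverting both spin
transitions. The demands on laser rejection and re-excitation are then those of
resonance fluorescence.

In summary, we have shown that the limit $1/(1+r)$ is tied to separating the
cascade photons by color. At zero binding energy, a single electrically induced
$\pi$ phase shift places them in two orthogonal temporal modes. Linear optics then
yields a Bell pair of fully indistinguishable photons, with certainty for $r=1/2$
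and with probability above 0.99 for all $r\le3/4$. The design goal for the emitter
changes accordingly, from a very small lifetime ratio to a line crossing at low
noise. Combined strain and electric fields, which tune the X and XX energies
independently~\cite{Trotta2013}, are a possible route. Since both photons have the
same frequency, a single polarization-degenerate cavity resonance could collect
the whole pair.

\clearpage
\setcounter{equation}{0}
\setcounter{table}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thetable}{S\arabic{table}}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHequation}{S\arabic{equation}}
\renewcommand{\theHtable}{S\arabic{table}}

\begin{center}{\Large Supporting Information}\end{center}

\section{Model}
\label{sec:model}

\subsection{Two-photon state}
We write $a=1/\tau_{XX}$ and $b=1/\tau_X$, so that $r=b/a$. The QD has the states
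$\ket{G}$, $\ket{X_\pm}$ and $\ket{XX}$, with energies $0$, $E_X(t)$ and
$2E_X(t)-E_B(t)$. It couples to two spectrally flat continua of polarization
$\sigma^\pm$ through
\begin{equation}
  L_\pm=\sqrt{a/2}\,\ket{X_\mp}\bra{XX}+\sqrt b\,\ket{G}\bra{X_\pm}.
\end{equation}
For such a Markovian emitter, the amplitude for a photon $\sigma$ at $t_1$ and a
photon $\sigma'$ at $t_2>t_1$ is
$\bra{G}L_{\sigma'}U(t_2,t_1)L_\sigma U(t_1,0)\ket{XX}$, where $U$ is generated by
$H-\frac{i\hbar}{2}\sum_\pm L_\pm^\dagger L_\pm$~\cite{Fischer2018}. This generator
is diagonal here. The amplitude vanishes for $\sigma'=\sigma$. Otherwise it equals
$\psi/\sqrt2$, with
\begin{equation}
  \psi(t_1,t_2)=\sqrt{a(t_1)b(t_2)}\,
  \exp\left[-\frac12\int_0^{t_1}\!a-\frac12\int_{t_1}^{t_2}\!b\right]
  e^{-i\theta(t_1)-i\theta(t_2)+i\varphi(t_1)}
  \label{eq:psi}
\end{equation}
and $\theta(t)=\int_0^tE_X/\hbar$. We set $\psi=0$ for $t_2<t_1$. We assume that
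the decay is complete, so $|\psi|^2$ is the probability density of the two
emission times. The emitted state is
\begin{equation}
  \iint dt\,dt'\,K(t,t')\,c_+^\dagger(t)\,c_-^\dagger(t')\ket0,\qquad
  K(t,t')=\frac{\psi(t,t')+\psi(t',t)}{\sqrt2}.
\end{equation}
The factor $e^{-i\theta}$ acts on each photon separately and can be absorbed into
the definition of the modes. For constant rates this gives Eq.~\eqref{eq:K}.

If $|E_B|$ is much larger than the linewidths, the two transitions emit into
separate spectral channels. The state is then the Bell state multiplied by
$\psi(t_1,t_2)$, with one photon in each channel. We call this the resolved
cascade. It is the model behind Eq.~\eqref{eq:limit}.

\subsection{Linear optics and figures of merit}
By linear optics we mean any photon-number-conserving linear transformation of the
modes, with vacuum in the unused inputs and without feedback to the QD. It may be
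time dependent, and outputs other than A and B may be discarded. It acts on each
photon as an operator $C$ with $\|C\|\le1$.

Let $C$ be polarization independent, with parts $C_A$ and $C_B$ leading to the two
ports. Since $K$ is symmetric, the component with one photon per port is
\begin{equation}
  \sqrt\eta\;\frac{\ket{+-}+\ket{-+}}{\sqrt2}\otimes\chi,
  \qquad \|\chi\|=1,
  \label{eq:out}
\end{equation}
with $\sqrt\eta\,\chi=\sqrt2\,(C_A\otimes C_B)K$. If $p_n$ are the Schmidt weights
of $\chi$, two co-polarized photons from the same port of independent pairs have
the HOM visibility $\V=\sum_np_n^2$.

\section{Limit for the resolved cascade}
\label{sec:resolved}

\subsection{Time-dependent fields}
Equation~\eqref{eq:psi} has the form $\psi=f(t_1)g(t_2)\Theta(t_2-t_1)$, where
$\Theta$ is the step function. All phases therefore cancel in the purity
\begin{align}
  \mathbb P&=\int\psi(t_1,t_2)\,\psi^*(t_1',t_2)\,\psi(t_1',t_2')\,
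  \psi^*(t_1,t_2')\nonumber\\
  &=\int|\psi(t_1,t_2)|^2\,|\psi(t_1',t_2')|^2\,
  \Theta(t_2-t_1')\,\Theta(t_2'-t_1).
\end{align}
This is the probability that two independent cascades both emit their first photon
before either emits its second. Let $s$ be the time of the earliest emission. Just
after $s$, one QD is in $\ket{XX}$ and the other holds an exciton. The former
decays first with probability
\begin{equation}
  \int_s^\infty a(t)\,e^{-\int_s^t(a+b)}dt
  \le\sup_t\frac{a}{a+b}=\frac1{1+r_{\min}} .
\end{equation}
Averaging over $s$ gives $\mathbb P\le1/(1+r_{\min})$.

\subsection{Subsequent linear optics}
A two-photon state can be written as
$2^{-1/2}\sum_{ij}M_{ij}c_i^\dagger c_j^\dagger\ket0$ with a symmetric matrix $M$.
Its norm is $\|M\|_2$, where $\|\cdot\|_k$ denotes the Schatten norm. Linear optics
maps $M$ to $M'=CMC^T$. The part with one photon per port is $M''=(M'-ZM'Z)/2$,
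where $Z=1$ on A and $Z=-1$ on B. The triangle inequality and $\|C\|\le1$ give
\begin{equation}
  \|M''\|_4\le\|M'\|_4\le\|M\|_4 .
\end{equation}
For a state of the form \eqref{eq:out}, the singular values of $M''$ are
$\sqrt{\eta p_n}/2$, each occurring four times. Thus $\|M''\|_4^4=\eta^2\V/4$. The
resolved cascade itself has this form with $\eta=1$, so $\|M\|_4^4=\mathbb P/4$.
It follows that $\eta^2\V\le\mathbb P$, which proves Eq.~\eqref{eq:nogo}. The
argument allows $C$ to mix the two colors.

\section{Phase pulse and ring circuit}

\subsection{Mode separation}
\label{sec:ring}
For a rate $\gamma$, let $w(t)=\sqrt\gamma\,e^{-\gamma t/2}\Theta(t)$ and
$T=\ln2/\gamma$. Let $f_e=\sqrt2\,w\,\Theta(T-t)$ and
$f_l=\sqrt2\,w\,\Theta(t-T)$. From $e^{-\gamma T/2}=2^{-1/2}$ we have
\begin{equation}
  f_l(t)=w(t-T)=\sum_{n\ge1}2^{-n/2}f_e(t-nT).
  \label{eq:self}
\end{equation}
The circuit contains one $2\times2$ switch. For $t<T$ it connects the input to the
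ring. For $t>T$ it closes the ring on itself and connects the input to path~2. The
50:50 coupler sits at the end of the ring, just before the switch, and feeds
path~1. The round-trip phase is set to resonance with the emission line.

The mode $f_e$ fits into the ring completely. It leaves after $n$ round trips with
amplitude $2^{-n/2}$, so by Eq.~\eqref{eq:self} it emerges in path~1 with the shape
$f_l$. The mode $f_l$ passes unchanged into path~2. The voltage pulse also adds a
constant to $\theta(t)$ for $t>T$, which a fixed phase shifter in path~2 cancels.
The final beam splitter acts as
\begin{equation}
  \ket1\to\cos\tfrac\pi8\ket A+\sin\tfrac\pi8\ket B,\qquad
  \ket2\to-\sin\tfrac\pi8\ket A+\cos\tfrac\pi8\ket B .
\end{equation}
It sends the modes $u$ and $v$ of Eq.~\eqref{eq:modes} to A and B, both with the
shape $f_l$. Finally,
\begin{equation}
  uv+vu=\sin\tfrac\pi4\,(f_ef_e-f_lf_l)+\cos\tfrac\pi4\,(f_ef_l+f_lf_e),
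\end{equation}
which is the second equality in Eq.~\eqref{eq:uv}. For $a=2b$ and $\gamma=b$, the
output is therefore Eq.~\eqref{eq:out} with $\eta=1$ and $\chi=f_lf_l$. This proves
Eq.~\eqref{eq:main1}.

\subsection{Other lifetime ratios}
Let $s(t)=\sgn(T-t)$. For any $\gamma$, the circuit maps the amplitude
$w(t)w(t')s(t_<)$ to the ideal pair. It is lossless and so preserves overlaps. The
emitted amplitude \eqref{eq:K} contains the same factor $s(t_<)$, which drops out
of the overlap. With $\gamma=\sqrt{ab/2}$ we obtain
\begin{equation}
  \sqrt\F=2\gamma^2\int_0^\infty\!dt\,e^{-(\gamma+a/2)t}
  \int_0^\infty\!d\tau\,e^{-(\gamma+b)\tau/2}
  =\frac{4\gamma^2}{(\gamma+a/2)(\gamma+b)}
  =\frac{4\sqrt{2r}}{(1+\sqrt{2r})^2}.
\end{equation}
By Eq.~\eqref{eq:out},
$\F=\eta\,|\langle f_lf_l,\chi\rangle|^2\le\eta\max_np_n\le\eta\sqrt\V$. This
proves Eq.~\eqref{eq:F}. The function $\F$ increases for $r<1/2$ and decreases for
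$r>1/2$. Its values at $r=1/4$ and $r=3/4$ give $\F^2>0.88$ between these points,
whereas $1/(1+r)\le0.8$ there.

\subsection{Uniqueness of the protocol}
\label{sec:unique}
Let the rates be constant, let $\varphi(t)$ be arbitrary, and suppose that some
linear optics gives $\eta=\V=1$. Then $\|M''\|_2=\|M\|_2$. This forces $M''=M'$ and
makes $C$ isometric on the range of $M$. Hence $M$ has the same singular values as
$M''$, namely four values $1/2$. In the polarization basis, $M$ has the two
off-diagonal blocks $K/\sqrt2$. Thus $K$ has rank two, with both singular values
equal to $1/\sqrt2$.

We write $K=\sqrt{ab/2}\,e^{-b(t+t')/2}\zeta(t_<)$ with
$\zeta(t)=e^{-(a/2-b)t+i\varphi(t)}$. For $t_1<t_2<t_3$,
\begin{equation}
  \det\big[\zeta(\min(t_i,t_j))\big]
  =\zeta(t_1)\,[\zeta(t_2)-\zeta(t_1)]\,[\zeta(t_3)-\zeta(t_2)] .
\end{equation}
Rank two requires this to vanish almost everywhere. For almost every $t_2$, the
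function $\zeta$ is then constant on $(0,t_2)$ or on $(t_2,\infty)$, up to a null
set. Let $T$ be the supremum of the times up to which $\zeta$ is constant. The
second alternative holds for almost all $t_2>T$, so $\zeta$ is also constant after
$T$. A constant $\zeta$ would give rank one, so there is exactly one step.

Since $|\zeta|=e^{-(a/2-b)t}$ is piecewise constant, we have $a=2b$. Let
$q=e^{-bT}$ and let $\varphi_0$ be the phase step. In the normalized early and late
modes, and up to a global phase,
\begin{equation}
  K=\begin{pmatrix}1-q&\sqrt{q(1-q)}\\ \sqrt{q(1-q)}&qe^{i\varphi_0}\end{pmatrix},
  \qquad|\det K|=2q(1-q)\left|\sin\frac{\varphi_0}2\right| .
\end{equation}
The required value $|\det K|=1/2$ is reached only for $q=1/2$ and $\varphi_0=\pi$
modulo $2\pi$. This is Eq.~\eqref{eq:pulse}.

\section{Phase pulse and mode selector}
\label{sec:selector}

\subsection{Choice of the pulse time and the mode}
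With a $\pi$ step at time $T$, the amplitude \eqref{eq:K} is the kernel of a real
symmetric operator with $\tr K^2=1$. It depends continuously on $T\in[0,\infty]$ in
the Hilbert-Schmidt norm. The upper and lower ends $\lambda_\pm$ of its spectrum
are therefore continuous in $T$. At $T=\infty$ the kernel is strictly positive, so
$\lambda_++\lambda_->0$ by the Perron-Frobenius theorem. At $T=0$ the kernel has
the opposite sign. Hence there is a finite $T>0$ with
$\lambda_+=-\lambda_-\equiv\lambda$, and we apply the pulse at this time.

Let $f_\pm$ be the corresponding real normalized eigenfunctions, and set
$u=(f_++f_-)/\sqrt2$ and $v=(f_+-f_-)/\sqrt2$. Then
\begin{equation}
  K=\lambda\,(uv+vu)+N,\qquad Nu=Nv=0 .
\end{equation}
The selector sends $u$ to A and its orthogonal complement to B. The first term
becomes a Bell pair with a product temporal wave function, so
\begin{equation}
  \V=1,\qquad\eta=2\lambda^2 .
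\end{equation}
The term $N$ has weight $\tr N^2=1-\eta$. It puts both photons into B, in modes
orthogonal to the image of $v$, so a second selector can remove it without
affecting the pair.

We bound $\eta$ through $Q=2\tr K^4$. No eigenvalue exceeds $\lambda$ in magnitude,
and $\tr N^4\le(\tr N^2)^2$. These two facts give
\begin{equation}
  Q\le\eta,\qquad Q\le\eta^2+2(1-\eta)^2 .
  \label{eq:Qeta}
\end{equation}
The last expression increases for $\eta>2/3$ and equals 0.9803 at $\eta=0.99$. To
prove Eq.~\eqref{eq:main2}, it is thus enough to show that $Q>0.9803$. We do so for
all $T$ at once.

\subsection{Fourth moment}
Let $\rho=2r$ and $m=1/\rho$. The unitary change of variable $y=e^{-bt}\in(0,1)$
turns the kernel into $h(\max(y,y'))$, with
\begin{equation}
  h(y)=\sqrt m\,y^{m-1}\sgn(y-y_0),\qquad y_0=e^{-bT}.
\end{equation}
In $\tr K^4$ we order the variables as $y_1>y_2>y_3>y_4$ and write $h_i=h(y_i)$. In
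8 of the 24 orderings the two largest variables are opposite in the cycle, and the
integrand is $h_1^2h_2^2$. In the other 16 they are adjacent, and it is
$h_1^2h_2h_3$. So $Q=16I_1+32I_2$, where $I_1$ and $I_2$ are the integrals of these
two products over the ordered region. The first is
\begin{equation}
  I_1=\int_0^1dy_1\,h_1^2\int_0^{y_1}dy_2\,h_2^2\,\frac{y_2^2}{2}
  =\frac{m}{8(2m+1)}=\frac1{8(2+\rho)} .
\end{equation}
For the second, integration over $y_4$ and $y_3$ gives
\begin{equation}
  h_2\int_0^{y_2}y_3h_3\,dy_3=\frac m{m+1}
  \left[y_2^{2m}-2y_0^{m+1}y_2^{m-1}\Theta(y_2-y_0)\right].
\end{equation}
Integrating over $y_2$ and $y_1$, we find
\begin{equation}
  I_2=\frac m{m+1}\left[\frac1{4(2m+1)}
  -2y_0^{m+1}\int_{y_0}^1y^{2m-2}\,(y^m-y_0^m)\,dy\right].
\end{equation}
With $z=y^m$ and $x=y_0^m$, the last term in the bracket is $-2\rho D$, where
\begin{equation}
  D(x,\rho)=x\int_x^1\left(\frac xz\right)^{\rho}z\,(z-x)\,dz
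  =\frac{x^{1+\rho}}{3-\rho}-\frac{x^{2+\rho}}{2-\rho}
  +\frac{x^4}{(2-\rho)(3-\rho)} .
  \label{eq:D}
\end{equation}
Collecting the terms yields
\begin{equation}
  1-Q=\frac{\rho}{1+\rho}\left[64D(x,\rho)-\frac{7-\rho}{2+\rho}\right].
  \label{eq:Q}
\end{equation}
As a check, $\rho=1$ and $x=1/2$ give $D=1/32$ and $Q=1$, as Eq.~\eqref{eq:uv}
requires.

\subsection{Uniform bound}
Let $d(\rho)=64\max_{0\le x\le1}D(x,\rho)$. By Eq.~\eqref{eq:Q}, $Q>0.9803$ follows
from
\begin{equation}
  d(\rho)<R(\rho)\equiv\frac{7-\rho}{2+\rho}+0.0197+\frac{0.0197}{\rho},
  \qquad0<\rho\le\tfrac32 .
  \label{eq:goal}
\end{equation}
Both sides are logarithmically convex. For $D$ at fixed $x$, this is H\"older's
inequality applied to the integral in Eq.~\eqref{eq:D}, and the property survives
the maximum over $x$. For $R$, each of the three terms is logarithmically convex on
this interval, and hence so is their sum. Thus $\ln d$ lies below its chords and
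$\ln R$ lies above its tangents. On a given subinterval, it suffices to find one
tangent of $\ln R$ that exceeds $\ln d$ at both ends.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|c|c}
$\rho$ & $D$ & Maximum at & $d\le$ & $\ln d\le$\\ \hline\hline
0 & $(2x-3x^2+x^4)/6$ & $x=(\sqrt3-1)/2$ & 3.7129 & 1.3119\\ \hline
1/4 & $(28\xi^5-44\xi^9+16\xi^{16})/77$, $\;x=\xi^4$
  & $0.799<\xi<0.8$ & 3.0919 & 1.1288\\ \hline
1/2 & $(6\xi^3-10\xi^5+4\xi^8)/15$, $\;x=\xi^2$
  & $0.666<\xi<2/3$ & 2.6325 & 0.9680\\ \hline
1 & $x^2(1-x)^2/2$ & $x=1/2$ & 2 & 0.6932\\ \hline
3/2 & $2\xi^5(1-\xi)^2(1+2\xi)/3$, $\;x=\xi^2$
  & $\xi=(5+\sqrt{345})/32$ & 1.5876 & 0.4623
\end{tabular}
\caption{Upper bounds on $d(\rho)$ at five points.}
\label{tab:nodes}
\end{table}

Table~\ref{tab:nodes} lists five values of $\rho$ at which $D$ is a polynomial.
Three of the maxima are explicit. For $\rho=1/4$ and $\rho=1/2$, the derivatives
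$dD/d\xi$ are
\begin{equation}
  \tfrac4{77}\,\xi^4\,(35-99\xi^4+64\xi^{11})
  \qquad\text{and}\qquad
  \tfrac2{15}\,\xi^2\,(9-25\xi^2+16\xi^5).
\end{equation}
By Descartes' rule, each trinomial has at most two positive roots. One is $\xi=1$,
and a sign change places the other in the listed interval. On these intervals the
trinomials are monotonic, and $|dD/d\xi|$ is below $0.0012$ between the maximum and
the right end. The maximum of $64D$ therefore exceeds its value at the right end by
less than $8\times10^{-5}$. These values are $3.091798\ldots$ and $2.632444\ldots$.
For $\rho=1/2$, the sharper bound $|dD/d\xi|<0.0003$ holds there and limits the
excess to $2\times10^{-5}$. This gives the listed bounds.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
Interval & $\rho_0$ & $\ln R(\rho_0)$ & $R'(\rho_0)/R(\rho_0)$
  & Tangent at the ends $\ge$ & $\ln d$ at the ends $\le$\\ \hline\hline
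$[0,1/4]$ & 0.2 & 1.16599 & $-0.73292$ & 1.3125, 1.1293 & 1.3119, 1.1288\\ \hline
$[1/4,1/2]$ & 0.3 & 1.09808 & $-0.64041$ & 1.1300, 0.9699 & 1.1288, 0.9680\\ \hline
$[1/2,1]$ & 0.7 & 0.86759 & $-0.53535$ & 0.9746, 0.7069 & 0.9680, 0.6932\\ \hline
$[1,3/2]$ & 1.5 & 0.47266 & $-0.46342$ & 0.7043, 0.4726 & 0.6932, 0.4623
\end{tabular}
\caption{Tangents of $\ln R$ at $\rho_0$, compared with Table~\ref{tab:nodes}.}
\label{tab:tangents}
\end{table}

Table~\ref{tab:tangents} gives a suitable tangent for each of the four
subintervals. This proves Eq.~\eqref{eq:goal}, and with it Eq.~\eqref{eq:main2}.

\subsection{Comparison with the resolved cascade}
For $0.021\le r\le3/4$ we have $\eta^2\V>0.9801>1/(1+r)$. For $r<0.021$, convexity
gives $d\le3.7129$, while $(7-\rho)/(2+\rho)>3.407$. Equation~\eqref{eq:Q} then
yields $1-Q<0.62\,r$. With Eq.~\eqref{eq:Qeta},
\begin{equation}
  \eta^2\ge Q-2(1-Q)^2>1-0.62\,r-0.77\,r^2>1-r+r^2>\frac1{1+r}.
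\end{equation}
The bound for the resolved cascade is therefore exceeded for all $0<r\le3/4$.

\section{Deviations from the ideal protocol}

\subsection{Finite pulse duration}
\label{sec:duration}
Let $r=1/2$, and let $\varphi$ rise monotonically from 0 to $\pi$ within a window
$W$ of length $\delta\le\tau_X\ln2$. The lifetimes are taken to be constant during
the pulse. We define $\beta=(1-e^{i\varphi})/2$, so that
$K=w(t)w(t')[1-2\beta(t_<)]$. Averages with the weight $w^2$ are written as
$\langle\cdot\rangle$, and $p=\int_Ww^2$.

We place the window so that $\langle|\beta|^2\rangle=1/2$. This is possible because
the average is at least $e^{-b\delta}\ge1/2$ for a window starting at $t=0$, and it
decreases continuously to zero as the window is delayed. If the window ends at
$t_f$, then $e^{-bt_f}\le\langle|\beta|^2\rangle=1/2$, and hence
\begin{equation}
  p=e^{-bt_f}\,(e^{b\delta}-1)\le\tfrac12\,(e^{b\delta}-1).
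  \label{eq:p}
\end{equation}
We introduce the unnormalized modes $u=w(1+\sqrt2\beta)$ and $v=w(1-\sqrt2\beta)$,
and set $K_2=(uv+vu)/2$. For $t<t'$,
\begin{equation}
  K-K_2=-2\,w(t)w(t')\,\beta(t)\,[1-\beta(t')] .
\end{equation}
This vanishes unless both times lie in $W$. There, monotonicity gives
$2|\beta(t)||1-\beta(t')|=2\sin\frac{\varphi(t)}2\cos\frac{\varphi(t')}2\le1$, so
$\|K-K_2\|_2\le p$. In addition,
\begin{equation}
  \langle u,v\rangle=1-2\langle|\beta|^2\rangle+i\sqrt2\,\langle\sin\varphi\rangle,
  \qquad|\langle u,v\rangle|\le\sqrt2\,p .
\end{equation}
Let the selector send $u$ to A. Since A receives a single temporal mode, $\chi$ is
a product and $\V=1$. The part of a state with both photons in the same port is an
orthogonal projection of that state. For $K_2$ it has the norm
$|\langle u,v\rangle|$, so for $K$ we obtain $\sqrt{1-\eta}\le(1+\sqrt2)\,p$.
Together with Eq.~\eqref{eq:p} and $(1+\sqrt2)^2/4<1.46$, this proves
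Eq.~\eqref{eq:duration}.

\subsection{Level fluctuations and fine-structure splitting}
\label{sec:noise}
Let the biexciton and the two linearly polarized excitons be shifted by
$\epsilon_{XX}(t)$, $\epsilon_H(t)$ and $\epsilon_V(t)$. The shifts change only the
phase of the amplitude for given emission times $t_1<t_2$ and a given decay path
$j=H,V$. The overlap with the unperturbed state is therefore
\begin{equation}
  O=\frac12\sum_{j}\iint dt_1dt_2\,|\psi(t_1,t_2)|^2
  \exp\left[-\frac i\hbar\int_0^{t_1}\epsilon_{XX}
  -\frac i\hbar\int_{t_1}^{t_2}\epsilon_j\right].
\end{equation}
It does not depend on $\varphi$, it is the same for the resolved cascade, and
lossless optics preserves it. For static shifts,
\begin{equation}
  O=\frac1{1+i\epsilon_{XX}\tau_{XX}/\hbar}\cdot
  \frac12\sum_j\frac1{1+i\epsilon_j\tau_X/\hbar}.
\end{equation}
At $r=1/2$, the fidelity to the ideal pair is $|O|^2$. For example, with
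$\tau_{XX}=200$~ps, a residual binding energy of $0.3~\mu$eV costs less than 1\%.

\subsection{Estimate of the pulse amplitude}
\label{sec:stark}
We use the central values of the quadratic Stark fits for replica~2 of QD~1 in the
supplementary material of Ref.~\cite{Undeutsch2025}. The difference of the two
photon energies is
\begin{equation}
  E_B/\text{eV}\approx-0.0052+2.29\,F-154\,F^2,
\end{equation}
with the field $F$ in V/nm. The relevant zero is at $F\approx0.012$. For the
reported built-in voltage of 1.7~V and intrinsic thickness of 305~nm, this is a
bias of about $-2.0$~V, where the slope has a magnitude of 4.7~meV/V. Replica~3
gives $-1.7$~V and 4.9~meV/V. The reported ratio is $r=0.26$ at $-2.04$~V, and the
reported transform-limited linewidths imply $r\approx0.38$ at $-1.7$~V. A
rectangular 30~ps pulse needs $|E_B|=\pi\hbar/\delta=69~\mu$eV, or about 15~mV.
This is small compared with the range of several hundred mV over which the
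lifetimes change appreciably. These numbers are estimates and are not used in the
proofs.

\end{document}
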